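\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Co-adapted couplings for the kinetic Fokker-Planck equation]
{Exponential slowdown of co-adapted couplings for the kinetic
Fokker-Planck equation with a convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convergence to equilibrium; hypocoercivity; Wasserstein distance;
kinetic Fokker-Planck equation; co-adapted couplings; acceleration}
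\subjclass[2020]{60J60; 35Q84, 60H10, 65C05, 82C31}

\begin{abstract}
For a potential with $m\le\nabla^2U\le L$, the kinetic Fokker-Planck equation
on $\R^d\times\R^d$ converges to equilibrium at a rate independent of $d$,
whatever the friction. We show that co-adapted couplings cannot detect this.
If $L\ge4m$ and the friction is below a fixed multiple of $\sqrt L$, there are
such potentials for which every co-adapted coupling of two typical starting
points stays at distance of order $\sqrt d$ for a time exponential in $d$. It
follows that no transport cost is contracted at more than an exponentially
small rate. After optimising the friction, the best rate that co-adapted
couplings give for this class is of order $m/\sqrt L$, whereas the true rate
is of order $\sqrt m$.
\end{abstract}
\maketitle

\section{Introduction}

The kinetic Fokker-Planck equation governs a particle which moves in a
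potential $U$ and exchanges energy with a heat bath. It also underlies many
algorithms for sampling from $e^{-U}$, where the dimension $d$ is large. At
unit temperature and with friction $\gamma>0$, the state
$Z_t=(X_t,V_t)\in\R^d\times\R^d$ solves
\begin{equation}\label{eq:sde}
\left\{\begin{aligned}
&\dd X_t=V_t\,\dd t,\\
&\dd V_t=-\nabla U(X_t)\,\dd t-\gamma V_t\,\dd t+\sqrt{2\gamma}\,\dd W_t,
\end{aligned}\right.
\end{equation}
and its law $\mu_t=\mu_0P_t$ solves
\begin{equation*}
\partial_t\mu_t+v\cdot\nabla_x\mu_t-\nabla U\cdot\nabla_v\mu_t
=\gamma\nabla_v\cdot(v\mu_t+\nabla_v\mu_t).
\end{equation*}
The equilibrium is $\mu_\infty\propto e^{-U(x)-|v|^2/2}$. We consider smooth
potentials with
\begin{equation}\label{eq:convex}
mI\le\nabla^2U\le LI,\qquad 0<m\le L.
\end{equation}

For this class the analytic theory of hypocoercivity gives rates which do not
depend on the dimension. Cao, Lu and Wang \cite[Theorem 1]{CLW} proved that,
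with numerical constants $C,c>0$,
\begin{equation}\label{eq:L2}
\|P_tf\|_{L^2(\mu_\infty)}\le Ce^{-c\min(\gamma,m/\gamma)t}\,
\|f\|_{L^2(\mu_\infty)}\qquad\text{whenever }\int f\,\dd\mu_\infty=0 .
\end{equation}
The choice $\gamma=\sqrt m$ gives a rate of order $\sqrt m$, which is optimal
and is known as the accelerated rate. In the Wasserstein distance one has
\begin{equation}\label{eq:W2}
\W_2(\mu_t,\mu_\infty)\le Ce^{-\lambda t}\,\W_2(\mu_0,\mu_\infty)
\end{equation}
with $C,\lambda>0$ depending only on $m,L,\gamma$. This follows from entropy
decay \cite{Villani,GM}; see \cite{LL} for the sharp order of the entropy rate.

The probabilistic route to such estimates is to construct two solutions which
approach each other. Dietert, Evans and Holding \cite{DEH} did this on the
torus without a potential. They compared general couplings with
\emph{co-adapted} ones, in which each solution keeps its Markov property in the
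joint filtration. Both kinds converge exponentially there, and co-adaptedness
only worsens the dependence on the initial distance.

With a potential, the known coupling results fall short of \eqref{eq:L2}.
Using the same noise for both solutions gives the rate $m/\gamma$ if
$\gamma\ge\sqrt{m+L}$ \cite{DRD}, and it contracts a quadratic norm common to
the whole class precisely if $\gamma>\sqrt L-\sqrt m$ \cite{Monmarche}. Eberle,
Guillin and Zimmer \cite{EGZ} added reflections and obtained a contraction for
every friction, at a rate exponentially small in $d$. The dimension-free
refinement of Schuh \cite{Schuh} again needs large friction. No coupling
argument has reached the accelerated rate; see the discussion in
\cite{BouRabee}.

We prove that this is a limitation of all co-adapted couplings. The result also
covers couplings which may inspect the noise one time step in advance.

\begin{definition}[$\ell$-co-adapted coupling]
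Let $\ell>0$. A coupling $(Z,Z')$ of two solutions of \eqref{eq:sde} is
$\ell$-co-adapted if there is a filtration $(\mathcal F_n)_{n\ge0}$ such that
both paths up to time $n\ell$ are $\mathcal F_n$-measurable and, conditionally
on $\mathcal F_n$, each of $(Z_{n\ell+t})_{t\ge0}$ and $(Z'_{n\ell+t})_{t\ge0}$
has the law of the solution started from its position at time $n\ell$.
\end{definition}

Within a step the dependence between the two paths is arbitrary. A co-adapted
coupling, and in particular a Markovian one, is $\ell$-co-adapted for every
$\ell$.

\begin{thm}\label{thm:main}
There is a numerical constant $c_0>0$ with the following property. Let
$L\ge4m$ and $0<\gamma\le c_0\sqrt L$, and put
$\ell_0=c_0/\max(\gamma,\sqrt m)$. Then there are $c>0$ and $d_0$, depending
only on $m$ and $\gamma$, and for each $d\ge d_0$ a potential $U$ on $\R^d$
satisfying \eqref{eq:convex}, such that the following holds.

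For every $\ell\le\ell_0$ there is a set $\mathcal G$ of pairs $(z,z')$ with
$|z|,|z'|\le\sqrt d/c$ and
$(\mu_\infty\otimes\mu_\infty)(\mathcal G)\ge1-e^{-cd}$ such that every
$\ell$-co-adapted coupling started in $\mathcal G$ satisfies
\begin{equation*}
\Prob\Big(\inf_{s\le t}|Z_s-Z'_s|\ge c\sqrt d\Big)
\ge\exp\big(-(1+t)e^{-cd}\big)\qquad\text{for all }t\ge0 .
\end{equation*}
The same $U$, $c$, $d_0$ and $\ell_0$ serve for all frictions in
$[\gamma/2,\gamma]$.
\end{thm}

By \eqref{eq:W2}, the laws of $Z_t$ and $Z'_t$ are close after a time of order
$\log d$. The coupling needs a time exponential in $d$. This already happens at
the friction $\gamma=\sqrt m$ with a fixed condition number $L/m$, and then
$\ell_0$ is a fixed fraction of the true relaxation time.

The potential describes weakly interacting oscillators on an expander graph.
The interaction makes the frequency of each oscillator depend on the energies
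of its neighbours. If one frequency differs between the two solutions, the
corresponding phases drift apart. The noise acts only on velocities, so its
effect on an energy depends on the phase. The neighbouring frequencies then
receive increments with different variances in the two solutions, and no
coupling can make such increments agree. On an expander this spreads the
disagreement faster than friction removes it.

It was observed in \cite{DEH} that the evolution is not a strict contraction
for the usual $\W_2$ distance. The standard remedy is to look for a better cost
$\rho$ and to work with $\W_\rho(\mu,\nu)$, the infimum of $\int\rho\,\dd\Pi$
over the couplings $\Pi$ of $\mu$ and $\nu$. For our potentials no cost helps.

\begin{thm}\label{thm:cost}
In the setting of Theorem~\ref{thm:main}, let
$\rho:\R^{2d}\times\R^{2d}\to[0,\infty)$ be lower semicontinuous and positive
off the diagonal. If for some $\ell\le\ell_0$
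\begin{equation*}
\W_\rho(\delta_zP_\ell,\delta_{z'}P_\ell)\le e^{-\lambda\ell}\rho(z,z')
\qquad\text{for all }z,z',
\end{equation*}
then $\lambda\le e^{-cd}$.
\end{thm}

This applies to twisted norms, Riemannian distances, weighted total variation
and the concave weighted costs of \cite{EGZ}. In particular the exponential
dependence on the dimension in \cite{EGZ} cannot be removed, even for strongly
convex potentials.

We can now identify the best rate that co-adapted couplings give. Let
$\Lambda(U,\gamma)$ be the supremum of those $\lambda$ for which every pair of
starting points admits a co-adapted coupling with
$\sup_te^{\lambda t}(\E|Z_t-Z'_t|^2)^{1/2}<\infty$.

\begin{thm}\label{thm:rate}
There is a numerical constant $C$ such that, for all $0<m\le L$,
\begin{equation*}
\frac{m}{\sqrt{2L}}\le\inf_U\,\sup_{\gamma>0}\,\Lambda(U,\gamma)
\le C\,\frac{m}{\sqrt L},
\end{equation*}
where the infimum is over all dimensions and all potentials satisfying
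\eqref{eq:convex}.
\end{thm}

Thus synchronous coupling at large friction is optimal for the class, up to a
constant. Co-adapted couplings lose the whole factor $\sqrt{L/m}$ gained by
acceleration, even if both the friction and the coupling are tailored to $U$.

\begin{remark}
Our argument gives no useful numerical value for $c_0$. It leaves open what
happens for $c_0\sqrt L<\gamma\le\sqrt L-\sqrt m$.
\end{remark}

The inefficiency of Markovian couplings has been studied by Burdzy and Kendall
\cite{BuK} and, for the Kolmogorov diffusion, by Banerjee and Kendall
\cite{BaK}. For \eqref{eq:sde} the closest result is that of Bou-Rabee, Cox and
Schieven \cite{BCS}: for quadratic potentials, Markovian couplings can miss the
exact asymptotic decay rate in total variation. In that case synchronous
coupling still converges at a dimension-free rate. An exponential gap between
Markovian coupling and mixing was found by Kumar and Ramesh \cite{KR} for a
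chain on matchings. In our proof, the lower bound rests on a martingale in the
difference of the two solutions, as it does in \cite{DEH}. That noise and an
energy-dependent frequency together separate trajectories is known from the
study of Lyapunov exponents \cite{BG}. The averaging in Section~3 is of the
classical kind \cite{Khasminskii}, and the use of an expander is modelled on
the survival of the contact process.

\section{Set up}

For $\beta>0$, the process $(X_{\beta t}/\beta,V_{\beta t})$ solves
\eqref{eq:sde} with potential $U(\beta\,\cdot)$ and friction $\beta\gamma$. We
therefore work with $m=1$, $L=4$ and small friction, and return to general
parameters at the end.

There is a numerical $\chi\in(0,1]$ such that for all large $d$ there is a
$4$-regular graph on $\{1,\dots,d\}$ in which every set $S$ with $|S|\le d/2$
has at least $\chi|S|$ neighbours outside $S$ \cite{Bollobas}. Fix such a graph
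and write $i\sim j$ for adjacency. A vertex has at most $16$ others within
distance two. Hence we can choose frequencies
\begin{equation*}
\omega_i\in\{2^{r/18}:1\le r\le17\}
\end{equation*}
which differ for any two vertices within distance two. The ratio of two
different frequencies is irrational. The potential is
\begin{equation}\label{eq:U}
U(x)=\frac12\sum_i\omega_i^2x_i^2
+\eps\sum_{\{i,j\}:\,i\sim j}\cos(\omega_ix_i)\cos(\omega_jx_j).
\end{equation}
The Hessian of the second term has norm at most $32\eps$, so
$I\le\nabla^2U\le4I$ for $\eps\le10^{-3}$.

We identify $z=(x,v)$ with the complex numbers $a_j=\omega_jx_j+\ii v_j$. Then
\eqref{eq:sde} reads
\begin{equation}\label{eq:complex}
\begin{aligned}
\dd a_j&=-\ii\omega_ja_j\,\dd t+\ii(\eps f_j-\gamma v_j)\,\dd t
+\ii\sqrt{2\gamma}\,\dd W^j_t,\\
f_j&=\omega_j\sin(\re a_j)\sum_{k\sim j}\cos(\re a_k).
\end{aligned}
\end{equation}
Any $17$ vertices meet a bounded number of edges. Conditioning on the other
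coordinates shows that, under $\mu_\infty$, the joint density of any $17$ of
the $a_j$ with respect to the standard Gaussian measure lies between two
positive numerical constants. We call this the \emph{density bound}.

Averaging the force produces the frequency shifts
\begin{equation*}
\Omega_j(z)=\frac{J_1(|a_j|)}{|a_j|}\sum_{k\sim j}J_0(|a_k|),
\end{equation*}
where $J_0,J_1$ are the Bessel functions. On $\C$, the functions $J_0(|a|)$ and
$2J_1(|a|)/|a|$ are the Fourier transforms of the uniform distributions on the
unit circle and the unit disc, and $J_1(|a|)a/|a|$ is minus the gradient of
$J_0(|a|)$. So $|\Omega_j|\le2$, and both $\Omega_j$ and $\Omega_ja_j$ are
bounded together with all their derivatives. We use the harmonic flow and the
averaged flow,
\begin{equation*}
(H_tz)_j=e^{-\ii\omega_jt}a_j,\qquad
(A_tz)_j=e^{-\ii\omega_j(1-\eps\Omega_j(z))t}a_j .
\end{equation*}
Since $\Omega_j$ depends only on the moduli $|a_k|$, the map $A_t$ is the flow
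of $\dot a_j=-\ii\omega_j(a_j-\eps\Omega_ja_j)$. Its Lipschitz constant is thus
bounded independently of $d$.

We will choose $T\ge1$ large, then $s_0$ small, and then $\eps$ small. We
always assume
\begin{equation}\label{eq:parameters}
\tfrac12s_0\eps\le\gamma\le s_0\eps,\qquad\tfrac14\le\ell\le\tfrac12,\qquad
N=\lceil T/\eps\rceil,\qquad h=\gamma N,
\end{equation}
so that $s_0T/2\le h\le s_0(T+1)\le1$. A \emph{block} is a time interval
consisting of $N$ steps of length $\ell$. It is long enough for phases to drift
apart, but too short for friction and noise to change the energies much.

In the proofs, $C$ and $c$ are numerical constants and $C_T$ depends only on
$T$. The symbol $o(1)$ denotes a quantity which tends to zero as $\eps\to0$
with $T$ and $s_0$ fixed, uniformly in $\gamma$, $\ell$, $d$, the graph and the
vertex. An event is \emph{negligible} if its probability is at most $e^{-c'd}$
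for all large $d$. Here $c'>0$ and the threshold for $d$ may depend on the
fixed parameters, including $\eps$, but not on $\gamma$, $\ell$ or the
coupling. Negligible events will come from the following lemma.

\begin{lemma}\label{lem:concentration}
Let $Z$ solve \eqref{eq:sde} on $[0,\tau]$, started from a point or from
$\mu_\infty$. Let $F$ be a function of the path which is $K\sqrt d$-Lipschitz
for the norm $(\sum_j\sup_{t\le\tau}|a_j(t)|^2)^{1/2}$. Then
\begin{equation*}
\Prob(|F-\E F|\ge rd)\le2\exp(-c_\tau r^2d/K^2)\qquad\text{for all }r>0,
\end{equation*}
where $c_\tau>0$ depends only on $\tau$.
\end{lemma}

\begin{proof}
Change the starting point and shift $W$ by an absolutely continuous path $k$.
The difference $y$ of the two solutions satisfies
$|\dot y|\le6|y|+2|\dot k|$. By Gronwall's lemma and
$\sup_t|y_j|^2\le2|y_j(0)|^2+2\tau\int_0^\tau|\dot y_j|^2\,\dd t$, the path is
Lipschitz in the starting point and in Cameron-Martin shifts of $W$, with a
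constant depending only on $\tau$. As $\nabla^2U\ge I$, Caffarelli's theorem
\cite{Caffarelli} expresses $\mu_\infty$ as the image of the standard Gaussian
measure under a $1$-Lipschitz map. The claim is now the Gaussian concentration
inequality \cite{Ledoux}.
\end{proof}

\section{Averaging for a single solution}

No coupling appears in this section. In Lemmas \ref{lem:averaging},
\ref{lem:errors} and \ref{lem:good}, $Z$ is the stationary solution. Variation
of constants in \eqref{eq:complex} gives
\begin{equation}\label{eq:short}
\|a_j(t)-e^{-\ii\omega_jt}a_j(0)\|_{L^2}\le C(\eps t+\sqrt{\gamma t}).
\end{equation}
We first use this to remove oscillating terms over a whole block.

\begin{lemma}\label{lem:averaging}
Let $g$ be a bounded Lipschitz function of at most $17$ of the $a_j$ and let
$\nu\in\R$. Suppose that
$\tau^{-1}\int_0^\tau e^{\ii\nu t}g(H_tz)\,\dd t\to0$ as $\tau\to\infty$, for
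every $z$. Then
\begin{equation*}
\E\sup_{t\le N\ell}\Big|\eps\int_0^te^{\ii\nu s}g(Z_s)\,\dd s\Big|=o(1).
\end{equation*}
\end{lemma}

\begin{proof}
Cut the block into intervals of length $\tau$. By stationarity the left-hand
side is at most
\begin{equation*}
\eps\tau\|g\|_\infty
+(T+1)\,\E\Big|\frac1\tau\int_0^\tau e^{\ii\nu s}g(Z_s)\,\dd s\Big| .
\end{equation*}
For fixed $\tau$, replacing $Z_s$ by $H_sZ_0$ costs $o(1)$ by \eqref{eq:short}.
By the density bound and dominated convergence, the resulting expectation tends
to zero as $\tau\to\infty$, uniformly in $\eps$.
\end{proof}

We apply the lemma only to finitely many functions and choices of frequencies,
up to relabelling the vertices. The $o(1)$ is therefore uniform.

Next we split the evolution of $\Omega_i$ along the steps into a martingale and
a remainder:
\begin{gather*}
\xi_i(n)=\Omega_i(Z_{(n+1)\ell})-P_\ell\Omega_i(Z_{n\ell}),\qquad
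M_i(n)=\sum_{k<n}\xi_i(k),\\
R_i=\Omega_i(Z_{N\ell})-\Omega_i(Z_0)-M_i(N).
\end{gather*}
We record the size of the increments through
$\vartheta_i(z)=\E_z\cos(\xi_i(0)/\sqrt\gamma)$. Its Gaussian approximation is
\begin{equation*}
\Theta_i(z)=e^{-\Sigma_i(z)/2},\qquad
\Sigma_i(z)=2\int_0^\ell|\nabla_v\Omega_i(H_tz)|^2\,\dd t .
\end{equation*}
The function $\Sigma_i$ is bounded and Lipschitz, and depends only on the
coordinates at $i$ and its neighbours. The errors at the vertex $i$ are
collected in
\begin{equation*}
\begin{aligned}
\mathcal E_i={}&\sup_{t\le N\ell}|\Omega_i(Z_t)-\Omega_i(Z_0)|
+\max_{n\le N}|M_i(n)|\\
&+\frac1N\sum_{n<N}|\vartheta_i(Z_{n\ell})-\Theta_i(A_{n\ell}Z_0)| .
\end{aligned}
\end{equation*}

\begin{lemma}\label{lem:errors}
We have $\E|R_i|\le Ch+o(1)$ and $\E\,\mathcal E_i\le C_Th^{1/4}+o(1)$.
\end{lemma}

It is important that the constant in the first bound does not depend on $T$.

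\begin{proof}
Let $\mathcal L$ be the generator. As $\Omega_i$ is invariant under $H_t$,
\begin{equation*}
\mathcal L\Omega_i=\eps g_i+\gamma(\Delta_v-v\cdot\nabla_v)\Omega_i,\qquad
g_i=\sum_jf_j\,\partial_{v_j}\Omega_i .
\end{equation*}
We have $\partial_{v_j}\Omega_i=b_{ij}v_j$, where $b_{ij}$ depends only on the
moduli and vanishes unless $j=i$ or $j\sim i$. So $g_i$ is a sum of terms
$\omega_jb_{ij}\,v_j\sin(\re a_j)\cos(\re a_k)$ with $k\sim j$. The flow $H_t$
equidistributes the pair of arguments of $a_j$ and $a_k$, because
$\omega_j/\omega_k$ is irrational. The factor $v_j\sin(\re a_j)$ has mean zero
over the argument of $a_j$. Thus Lemma~\ref{lem:averaging} applies to $g_i$
with $\nu=0$, and
\begin{equation}\label{eq:drift}
\E\sup_{t\le N\ell}\Big|\int_0^t\mathcal L\Omega_i(Z_s)\,\dd s\Big|\le Ch+o(1).
\end{equation}
The martingale part of $\Omega_i(Z_t)$ is
$\sqrt{2\gamma}\int\nabla_v\Omega_i\cdot\dd W$, so Doob's inequality gives
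\begin{equation}\label{eq:frequency}
\E\sup_{t\le N\ell}|\Omega_i(Z_t)-\Omega_i(Z_0)|\le C\sqrt h+o(1).
\end{equation}

Put $D_n=\int_{n\ell}^{(n+1)\ell}\mathcal L\Omega_i(Z_s)\,\dd s$ and
$\tilde D_n=D_n-\E[D_n\mid Z_{n\ell}]$. The $\tilde D_n$ are martingale
differences with $\|\tilde D_n\|_{L^2}\le C\eps$, and
\begin{equation}\label{eq:xi}
R_i=\sum_{n<N}(D_n-\tilde D_n),\qquad
\xi_i(n)=\sqrt{2\gamma}\int_{n\ell}^{(n+1)\ell}\nabla_v\Omega_i(Z_s)\cdot\dd W_s
+\tilde D_n .
\end{equation}
As $N\eps^2=o(1)$, the bound on $R_i$ follows from \eqref{eq:drift}. Doob's
inequality also gives $\E\max_n|M_i(n)|\le C\sqrt h+o(1)$.

Since $\eps/\sqrt\gamma=o(1)$, it follows from \eqref{eq:xi} and
\eqref{eq:short} that $\xi_i(0)/\sqrt\gamma$ differs by $o(1)$ in $L^2$ from
$\sqrt2\int_0^\ell\nabla_v\Omega_i(H_sZ_0)\cdot\dd W_s$. Given $Z_0$, this
integral is a centred Gaussian variable with variance $\Sigma_i(Z_0)$. By
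stationarity,
\begin{equation}\label{eq:gaussian}
\E|\vartheta_i(Z_{n\ell})-\Theta_i(Z_{n\ell})|=o(1)\qquad\text{for all }n.
\end{equation}

It remains to compare $Z_t$ with $A_tZ_0$. The means of $\cos(r\cos\theta)$ and
$e^{-\ii\theta}\sin(r\cos\theta)$ over $\theta$ are $J_0(r)$ and $J_1(r)$. By
equidistribution, the time average of $e^{\ii\omega_jt}f_j(H_tz)$ is therefore
$\omega_j\Omega_j(z)a_j$. So Lemma~\ref{lem:averaging} applies to
$\tilde g_j=f_j-\omega_j\Omega_ja_j$ with $\nu=\omega_j$. By
\eqref{eq:complex}, the process $u(t)=e^{\ii\omega_jt}a_j(t)$ satisfies
\begin{equation*}
u(t)=u(0)+\ii\eps\omega_j\Omega_j(Z_0)\int_0^tu(s)\,\dd s+\ii\,e(t),
\end{equation*}
where
\begin{equation*}
\begin{aligned}
e(t)={}&\eps\omega_j\int_0^t\big(\Omega_j(Z_s)-\Omega_j(Z_0)\big)u(s)\,\dd s\\
&+\int_0^te^{\ii\omega_js}\Big[\big(\eps\tilde g_j(Z_s)-\gamma v_j(s)\big)\dd s
+\sqrt{2\gamma}\,\dd W^j_s\Big].
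\end{aligned}
\end{equation*}
For $t\le N\ell$, the first term has $L^1$ norm at most $C_Th^{1/4}+o(1)$, by
Cauchy-Schwarz, \eqref{eq:frequency} and $|\Omega_j|\le2$. The second has $L^1$
norm at most $C\sqrt h+o(1)$. As $\eps N\le T+1$, Gronwall's lemma yields
\begin{equation*}
\E|a_j(t)-(A_tZ_0)_j|\le C_Th^{1/4}+o(1)\qquad\text{for }t\le N\ell .
\end{equation*}
Together with \eqref{eq:gaussian} and the Lipschitz property of $\Theta_i$,
this bounds the last term of $\mathcal E_i$.
\end{proof}

The next lemma is the mechanism by which disagreement spreads. A frequency
difference at one vertex forces a difference of variances at each of its
neighbours. Put
\begin{equation*}
\sigma_i(z)=\min_{j\sim i}\frac{J_1(|a_i|)^2}{|a_i|^2}\,J_1(|a_j|)^2 .
\end{equation*}

\begin{lemma}\label{lem:mismatch}
There are numerical constants $c_1,C_2>0$ such that the following holds for
small $\eps$. If $0<\eta\le1$, $j\sim i$ and
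$|\Omega_j(z')-\Omega_j(z)|>\eta$, then
\begin{equation*}
\frac1N\sum_{n<N}|\Theta_i(A_{n\ell}z')-\Theta_i(A_{n\ell}z)|
\ge c_1\sigma_i(z)-\frac{C_2}{T\eta}.
\end{equation*}
\end{lemma}

\begin{proof}
With $b_{ik}$ as above, and $k$ ranging over $i$ and its neighbours,
\begin{equation*}
\Sigma_i(z)=\sum_kb_{ik}^2\Big(\ell|a_k|^2
-\frac{\sin(\omega_k\ell)}{\omega_k}\re\big(a_k^2e^{-\ii\omega_k\ell}\big)\Big).
\end{equation*}
Hence
\begin{equation*}
\Sigma_i(A_{n\ell}z)=\bar\kappa+\sum_k\re\big(\kappa_ke^{-\ii n\nu_k}\big),
\qquad\nu_k=2\omega_k\ell\,(1-\eps\Omega_k(z)),
\end{equation*}
with coefficients independent of $n$. They are bounded, because
$|b_{ik}a_k|=|\nabla_{a_k}\Omega_i|$. For $j\sim i$ we have
$b_{ij}=-J_1(|a_i|)J_1(|a_j|)/(|a_i||a_j|)$, so that
$|\kappa_j|\ge c\,\sigma_i(z)$. The same expansion holds for $z'$, with
frequencies $\nu'_k$.

For small $\eps$ all these frequencies lie in $[1/2,2]$. The $\omega_k$ are
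distinct, so $|\nu_k-\nu_j|\ge c$ and $|\nu'_k-\nu_j|\ge c$ for $k\ne j$. By
assumption $|\nu'_j-\nu_j|\ge\eps\eta/2$. We multiply by $e^{\ii n\nu_j}$ and
sum the geometric series. Only the term with $\kappa_j$ does not oscillate, and
\begin{equation*}
\Big|\frac1N\sum_{n<N}\big(\Sigma_i(A_{n\ell}z)-\Sigma_i(A_{n\ell}z')\big)
e^{\ii n\nu_j}\Big|\ge\frac{|\kappa_j|}2-\frac C{N\eps\eta}.
\end{equation*}
Finally $N\eps\ge T$, and
$|\Theta_i(y)-\Theta_i(y')|\ge c\,|\Sigma_i(y)-\Sigma_i(y')|$ for all $y,y'$
since $\Sigma_i$ is bounded.
\end{proof}

We now turn the bounds in expectation into statements about most vertices.

\begin{lemma}\label{lem:good}
There is a numerical constant $C_0$, and for every $p>0$ a number
$\delta(p)>0$ depending only on $p$, such that the following holds. Given $T$
and $\zeta>0$, if $s_0$ is small enough and then $\eps$ is small enough, we
have outside a negligible event
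\begin{equation}\label{eq:good}
\sum_i|R_i|\le C_0hd,\qquad\sum_i\mathcal E_i\le\zeta d,\qquad
\#\{i:\sigma_i(Z_0)<\delta(p)\}\le pd .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:errors} we can arrange that $\E|R_i|\le C_0h/2$ and
$\E\,\mathcal E_i\le\zeta/2$. As $\sigma_i>0$ almost ever\-y\-where, the density
bound gives $\delta=\delta(p)$ with $\mu_\infty(\sigma_i<2\delta)\le p/2$. The
third quantity in \eqref{eq:good} is at most
$\sum_i\min\{1,(2-\sigma_i(Z_0)/\delta)_+\}$, which has mean at most $pd/2$.

It suffices to check that the three sums satisfy the hypothesis of
Lemma~\ref{lem:concentration} with $K$ independent of $d$. The functions
$\Omega_i$, $\Theta_i$ and $\sigma_i$ are Lipschitz and depend on five
coordinates each, and each coordinate enters five of them. So the vectors
$(\Omega_i)_i$, $(\Theta_i\circ A_t)_i$ and $(\sigma_i)_i$ are Lipschitz maps
into Euclidean $\R^d$, with constants independent of $d$. The same holds for
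$(P_\ell\Omega_i)_i$ and $(\vartheta_i)_i$, by solving \eqref{eq:sde} from two
points with the same noise and applying Jensen's inequality. We bound the
maximum over $n$ by a sum over $n$, and treat the supremum over $t$ directly
with the path norm. Cauchy-Schwarz in $i$ then gives the factor $\sqrt d$.
\end{proof}

\section{Co-adapted couplings}

\subsection{Separation}

For a pair $(z,z')$ put $q_i=\Omega_i(z')-\Omega_i(z)$, so that $|q_i|\le4$. We
measure the distance between $z$ and $z'$ by a convex function of the $q_i$,
which is strongly curved near zero on two different scales. For $r>0$ let
\begin{equation*}
\psi_r(q)=\begin{cases}q^2/(6r)&|q|\le3r,\\|q|-3r/2&|q|>3r.\end{cases}
\end{equation*}
For $0<\eta\le\alpha$ set $\psi=\psi_\alpha+\psi_\eta$ and
\begin{equation*}
\Phi(z,z')=\frac1d\sum_i\psi(q_i).
\end{equation*}
The function $\psi$ is convex and $2$-Lipschitz, and
$2|q|-3\alpha\le\psi(q)\le2|q|$.

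We now fix the constants. By the density bound there is a numerical $c_*>0$
with $\int|q_i|\,\dd(\mu_\infty\otimes\mu_\infty)\ge c_*$. Let $C_1=2+4C_0$ and
define, in this order,
\begin{gather*}
\delta_0=\delta(1/10),\qquad
\alpha=\min\Big\{\frac{c_*}4,\frac{c_1^2\delta_0^2}{480\,C_1}\Big\},\qquad
p=\frac{\chi\alpha}{1440},\qquad\delta_1=\min\{\delta(p),\delta_0\},\\
\eta=\min\Big\{\frac\alpha{120},\frac{c_1^2\delta_1^2\,p}{96\,C_1}\Big\},\qquad
\zeta'=\min\Big\{\frac\eta2,\frac{c_1\delta_1}4\Big\},\qquad
\zeta=\frac{p\,\zeta'}2 .
\end{gather*}
Choose $T$ with $C_2/(T\eta)\le c_1\delta_1/4$. Then choose $s_0$, and then
$\eps_0\le10^{-3}$, so that for all $\eps\le\eps_0$ Lemmas \ref{lem:mismatch}
and \ref{lem:good} apply, $C_1h\le\alpha/30$ and $\sqrt\gamma\le\eta/2$. All
these constants are numerical. A path is called \emph{good} on a block if it
satisfies \eqref{eq:good} there, with the last condition for both $1/10$ and
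$p$. Goodness is a property of one solution, so a coupling cannot change its
probability.

\begin{proposition}\label{prop:block}
Let $(Z,Z')$ be $\ell$-co-adapted with $\Phi(Z_0,Z'_0)\ge\alpha/30$. There is an
event, negligible conditionally on $\mathcal F_0$, outside which the following
holds. If both paths are good on $[0,N\ell]$, then
\begin{equation*}
\Phi(Z_{N\ell},Z'_{N\ell})\ge\alpha/30\qquad\text{and}\qquad
\inf_{t\le N\ell}|Z_t-Z'_t|\ge c\sqrt d .
\end{equation*}
\end{proposition}

\begin{proof}
Primes denote the quantities belonging to $Z'$, and $q_i$ is evaluated at time
zero. We follow the martingales $\hat q_i(n)=q_i+M'_i(n)-M_i(n)$. Let $w_i(n)$
be the essential infimum of $\psi''$ over the interval of radius $\sqrt\gamma$
around $\hat q_i(n)$, and let
\begin{equation*}
\theta_i(n)=\vartheta_i(Z'_{n\ell})-\vartheta_i(Z_{n\ell}).
\end{equation*}
All three are $\mathcal F_n$-measurable. We first show that a non-zero
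$\theta_i(n)$ pushes $\psi(\hat q_i)$ upwards, however the step is coupled.

Fix $n$ and omit it from the notation. By convexity,
\begin{equation*}
\psi(\hat q_i+\xi'_i-\xi_i)\ge\psi(\hat q_i)+\psi'(\hat q_i)(\xi'_i-\xi_i)
+\frac{w_i}2\min\{(\xi'_i-\xi_i)^2,\gamma\}.
\end{equation*}
Write $Y_i=\cos(\xi_i/\sqrt\gamma)-\vartheta_i(Z_{n\ell})$, and likewise
$Y'_i$. As $|\cos u'-\cos u|\le2\min\{|u'-u|,1\}$,
\begin{equation*}
\min\{(\xi'_i-\xi_i)^2,\gamma\}\ge\frac\gamma4(\theta_i+Y'_i-Y_i)^2
\ge\frac\gamma4\theta_i^2+\frac\gamma2\theta_i(Y'_i-Y_i).
\end{equation*}
Summing over $i$, we obtain
\begin{equation}\label{eq:step}
\sum_i\psi(\hat q_i(n+1))\ge\sum_i\psi(\hat q_i(n))
+\frac\gamma8\sum_iw_i\theta_i^2+\Xi'_n-\Xi_n,
\end{equation}
where
\begin{equation*}
\Xi_n=\sum_i\Big(\psi'(\hat q_i)\,\xi_i+\frac\gamma4w_i\theta_iY_i\Big)
\end{equation*}
and $\Xi'_n$ is defined with $\xi'_i,Y'_i$ and the same coefficients.

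Given $\mathcal F_n$, the variable $\Xi_n$ is a $C\sqrt d$-Lipschitz function
of $Z_{(n+1)\ell}$ alone, and $Z_{(n+1)\ell}$ has law
$\delta_{Z_{n\ell}}P_\ell$. This is where co-adaptedness is used. In particular
$\Xi_n$ is conditionally centred, and the same applies to $\Xi'_n$. By
Lemma~\ref{lem:concentration}, outside a negligible event we have
$|\Xi_n|,|\Xi'_n|\le\gamma d$ for all $n<N$. Assume this, and assume that both
paths are good.

At time $N\ell$ the frequency difference at $i$ equals
$\hat q_i(N)+R'_i-R_i$. Summing \eqref{eq:step} over the block and using
\eqref{eq:good}, we find
\begin{equation}\label{eq:block}
\Phi(Z_{N\ell},Z'_{N\ell})\ge\Phi(Z_0,Z'_0)-C_1h+\Gamma,\qquad
\Gamma=\frac\gamma{8d}\sum_i\sum_{n<N}w_i(n)\theta_i(n)^2\ge0 .
\end{equation}
If $\Phi(Z_0,Z'_0)\ge\alpha/15$, the first claim follows from
$C_1h\le\alpha/30$. So suppose that $\Phi(Z_0,Z'_0)<\alpha/15$. We will show
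that $\Gamma\ge C_1h$.

Let $S=\{j:|q_j|>\eta\}$. For $(r,\delta)$ equal to $(\alpha,\delta_0)$ or
$(\eta,\delta_1)$, call a vertex $i$ \emph{active} if
\begin{equation*}
i\text{ has a neighbour in }S,\qquad|q_i|\le2r,\qquad
\sigma_i(Z_0)\ge\delta,\qquad\mathcal E_i+\mathcal E'_i\le\zeta'.
\end{equation*}
For an active vertex $|\hat q_i(n)|+\sqrt\gamma\le2r+\eta\le3r$, so that
$w_i(n)\ge1/(3r)$ for all $n<N$. By Lemma~\ref{lem:mismatch} and the definition
of $\mathcal E_i$,
\begin{equation*}
\frac1N\sum_{n<N}|\theta_i(n)|\ge c_1\delta-\frac{C_2}{T\eta}-\zeta'
\ge\frac{c_1\delta}2 .
\end{equation*}
By Cauchy-Schwarz and $h=\gamma N$, this gives
\begin{equation}\label{eq:gain}
\Gamma\ge\frac{c_1^2\delta^2h}{96\,r}\cdot\frac{\#\{\text{active vertices}\}}d .
\end{equation}
By \eqref{eq:good}, the condition $\mathcal E_i+\mathcal E'_i\le\zeta'$ fails
for at most $2\zeta d/\zeta'=pd\le d/10$ vertices. We distinguish two cases.

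If $|S|>d/2$, take $(r,\delta)=(\alpha,\delta_0)$. As the graph is regular,
more than $d/2$ vertices have a neighbour in $S$. Since
$\psi(2\alpha)\ge2\alpha/3$ and $\Phi<\alpha/15$, at most $d/10$ vertices have
$|q_i|>2\alpha$. At most $d/10$ have $\sigma_i(Z_0)<\delta_0$. So at least
$d/5$ vertices are active, and \eqref{eq:gain} gives $\Gamma\ge C_1h$ by the
choice of $\alpha$.

If $|S|\le d/2$, take $(r,\delta)=(\eta,\delta_1)$. We have
\begin{equation}\label{eq:mass}
\frac\alpha{60}\le\frac12\Phi(Z_0,Z'_0)\le\frac1d\sum_i|q_i|
\le\eta+\frac{4|S|}d,
\end{equation}
so $|S|\ge\alpha d/480$. By expansion, at least $3pd$ vertices outside $S$ have
a neighbour in $S$, and they satisfy $|q_i|\le\eta$. At most $pd$ vertices have
$\sigma_i(Z_0)<\delta_1$. So at least $pd$ vertices are active, and
\eqref{eq:gain} gives $\Gamma\ge C_1h$ by the choice of $\eta$. This proves the
first claim.

The first two inequalities in \eqref{eq:mass} hold whenever
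$\Phi(Z_0,Z'_0)\ge\alpha/30$. With \eqref{eq:good} they give, for $t\le N\ell$,
\begin{equation*}
\frac\alpha{120}\le\frac\alpha{60}-2\zeta
\le\frac1d\sum_i|\Omega_i(Z'_t)-\Omega_i(Z_t)|\le\frac{C}{\sqrt d}|Z_t-Z'_t| ,
\end{equation*}
which is the second claim.
\end{proof}

To iterate the proposition for all times, we need a set of typical points which
a solution is unlikely to leave. Here we use that a single solution converges
quickly. Put $\tau=d^2N\ell$.

\begin{lemma}\label{lem:invariant}
There is a set $G\subset\{|z|\le2\sqrt d\}$ whose complement is negligible for
$\mu_\infty$, with the following property. For the solution started from any
$z\in G$, outside an event which is negligible uniformly in $z$, the path is
good on each of the first $d^2$ blocks and $Z_\tau\in G$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the event that the path is not good on one of the first
$d^2$ blocks. For the stationary solution it is negligible, by
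Lemma~\ref{lem:good}. As $x\cdot\nabla U(x)\ge|x|^2$, we have
$\int|z|^2\,\dd\mu_\infty\le2d$, so $\{|z|>2\sqrt d\}$ is negligible by
Lemma~\ref{lem:concentration}. By Markov's inequality we can find
$\varrho=e^{-c'd}$ such that
\begin{equation*}
B_0=\{z:|z|>2\sqrt d\text{ or }\Prob_z(\mathcal B)>\varrho\}
\end{equation*}
has $\mu_\infty(B_0)\le\varrho/4$. Define the increasing sets
$B_{n+1}=B_0\cup\{P_\tau1_{B_n}>\varrho\}$. If
$\mu_\infty(B_n)\le\varrho/2$, then \eqref{eq:L2} and Chebyshev's inequality
give
\begin{equation*}
\mu_\infty(P_\tau1_{B_n}>\varrho)\le C\varrho^{-2}e^{-c\gamma\tau}\le\varrho/4
\end{equation*}
for large $d$, because $\tau\ge d^2/4$. By induction
$\mu_\infty(B_n)\le\varrho/2$ for all $n$. Let $G$ be the complement of
$\bigcup_nB_n$. For $z\in G$ we have $\Prob_z(\mathcal B)\le\varrho$ and
$\Prob_z(Z_\tau\notin G)=\lim_nP_\tau1_{B_n}(z)\le\varrho$.
\end{proof}

We can now prove the main result.

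\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma_0=s_0\eps_0$. Suppose first that $m=1$, $L=4$, $\gamma\le\gamma_0$
and $\ell\le1/2$. Take the potential \eqref{eq:U} with $\eps=\gamma/s_0$. Then
\eqref{eq:parameters} admits all frictions in $[\gamma/2,\gamma]$. An
$\ell$-co-adapted coupling is $k\ell$-co-adapted for every integer $k\ge1$, so
we may assume that $\ell\in[1/4,1/2]$. Set
\begin{equation*}
\mathcal G=\{(z,z')\in G\times G:\Phi(z,z')\ge\alpha/30\}.
\end{equation*}
Under $\mu_\infty\otimes\mu_\infty$, the average $d^{-1}\sum_i|q_i|$ has mean
at least $c_*$. By Gaussian concentration, as in
Lemma~\ref{lem:concentration}, it is at least $c_*/2$ outside a negligible set,
and then $\Phi\ge c_*-3\alpha\ge\alpha$. So the complement of $\mathcal G$ is
negligible.

Start an $\ell$-co-adapted coupling in $\mathcal G$. We apply
Lemma~\ref{lem:invariant} to each of the two solutions and
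Proposition~\ref{prop:block} to each of the first $d^2$ blocks. Outside a
negligible event, the solutions stay at distance at least $c\sqrt d$ until time
$\tau$, and the pair is in $\mathcal G$ at time $\tau$. Repeating this
conditionally at the multiples of $\tau$, we find $c'>0$ such that for all $n$
\begin{equation}\label{eq:iterate}
\Prob\Big(\inf_{s\le n\tau}|Z_s-Z'_s|\ge c\sqrt d,\
(Z_{n\tau},Z'_{n\tau})\in\mathcal G\Big)\ge(1-e^{-c'd})^n .
\end{equation}
As $\tau\ge1$, this gives the stated bound.

For general parameters let $c_0=\gamma_0/2$ and
$\beta=\max(\sqrt m,\gamma/\gamma_0)$. We rescale by $\beta$ the example with
friction $\gamma/\beta\le\gamma_0$. The new Hessian lies between
$\beta^2\ge m$ and $4\beta^2\le L$, and all steps up to
$1/(2\beta)\ge\ell_0$ are covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
By scaling we work in the units of \eqref{eq:iterate}. As $\rho$ is lower
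semicontinuous, an optimal coupling of $\delta_zP_\ell$ and
$\delta_{z'}P_\ell$ exists and can be chosen measurably in $(z,z')$ \cite{BM}.
Iterate this kernel, and fill in each step by independent bridges of
\eqref{eq:sde}. The result is an $\ell$-co-adapted coupling, and as $\tau$ is a
multiple of $\ell$ it satisfies
\begin{equation*}
\E\rho(Z_{n\tau},Z'_{n\tau})\le e^{-\lambda n\tau}\rho(Z_0,Z'_0).
\end{equation*}
Start it in $\mathcal G$. The closure of $\mathcal G$ is compact and does not
meet the diagonal, so $\rho\ge\rho_0>0$ on $\mathcal G$. By \eqref{eq:iterate}
the left-hand side is at least $\rho_0(1-e^{-c'd})^n$. Letting $n\to\infty$
gives $\lambda\tau\le-\log(1-e^{-c'd})$, which is the claim after decreasing
$c$.
\end{proof}

\subsection{Optimality}

It remains to optimise over the friction. We combine finitely many copies of
the example, one for each dyadic range of $\gamma$, with one slow harmonic
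coordinate.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The lower bound is the computation of \cite{DRD}. Take $\gamma=\sqrt{2L}$ and
the same noise for both solutions. Put $y=V'-V$ and $u=y+\gamma(X'-X)$, and let
$Q$ be the average of $\nabla^2U$ over the segment from $X$ to $X'$. Then
\begin{equation*}
\frac12\frac{\dd}{\dd t}\big(|u|^2+|y|^2\big)
=\frac{y\cdot Qy-u\cdot Qu}\gamma-\gamma|y|^2
\le-\frac m\gamma\big(|u|^2+|y|^2\big),
\end{equation*}
so that $\Lambda(U,\sqrt{2L})\ge m/\sqrt{2L}$.

For the upper bound, suppose that $U$ is a sum of potentials in separate groups
of variables, one of which is $mx_0^2/2$. Under any coupling, the mean
difference in this coordinate solves $\ddot y+\gamma\dot y+my=0$. Its slowest
mode gives
\begin{equation}\label{eq:harmonic}
\Lambda(U,\gamma)\le\min(\gamma/2,\,2m/\gamma).
\end{equation}
This is at most $Cm/\sqrt L$ for all $\gamma$ if $L<4m$. If $L\ge4m$, it is at
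most $Cm/\sqrt L$ unless $m/\sqrt L\le\gamma\le c_0\sqrt L$. Cover this range
by finitely many intervals $[\gamma_k/2,\gamma_k]$ with
$\gamma_k\le c_0\sqrt L$. For each $k$, let $U_k$ be the potential of
Theorem~\ref{thm:main} for the friction $\gamma_k$, in a dimension so large
that $e^{-cd}\le m/\sqrt L$. Let $U$ be the sum of $mx_0^2/2$ and the $U_k$ in
separate variables. It satisfies \eqref{eq:convex}.

A co-adapted coupling for $U$ restricts to an $\ell$-co-adapted coupling for
each $U_k$. If $\gamma\in[\gamma_k/2,\gamma_k]$ and the $k$-th components start
in the corresponding set $\mathcal G$, Theorem~\ref{thm:main} gives
\begin{equation*}
\E|Z_t-Z'_t|^2\ge c^2d\,\exp\big(-(1+t)\,m/\sqrt L\big).
\end{equation*}
Hence $\Lambda(U,\gamma)\le m/\sqrt L$ for these frictions, and
\eqref{eq:harmonic} covers all others.
\end{proof}

\end{document}
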